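\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fs}{\dim^\theta_{\mathrm{F}}}

\title[The Fourier spectrum of the additive Brownian sheet]{A short proof of the Fourier spectrum formula for the additive Brownian sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their work on Fourier restriction to fractal surfaces, Fraser and de Orellana showed that the natural measure on the graph of the additive Brownian sheet over $[0,1]^k$ almost surely has Fourier spectrum $\min\{k+\theta/2,\,2+k\theta\}$. We give a short proof of this formula. One application of It\^o's formula bounds the moments of the Fourier transform at every frequency. A parabolic change of variables then bounds the expected energy by a product of two elementary integrals, one for each term in the minimum. The same estimate at the conjugate exponent shows that the first term is sharp, and the second is sharp because the indicator function of an interval is discontinuous. No earlier result on the Fourier decay or dimension of Brownian graphs is needed. The moment bound also gives the $L^2\to L^q$ extension estimate for $q>2+2/k$, which recovers the range of Fraser and de Orellana for $k=1,2$ and enlarges it for $k\geq3$.
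\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fourier restriction and the additive Brownian surface}

Decay of the Fourier transform of a measure $\mu$ on $\R^d$ leads to extension estimates of the form
\begin{equation}\label{eq:extension}
  \|\widehat{f\mu}\|_{L^q(\R^d)}\lesssim\|f\|_{L^2(\mu)},
\end{equation}
and so, by duality, to restriction estimates. This principle is due to Stein and Tomas for the sphere \cite{Tom75} and was carried over to fractal measures by Mockenhaupt \cite{Moc00}. Here $\widehat\mu(z)=\int e^{-2\pi i z\cdot x}\,d\mu(x)$, and $A\lesssim B$ means that $A\leq CB$ with $C$ depending only on the dimension and the exponents involved. In \eqref{eq:extension} the constant may also depend on $\mu$. We write $p'=p/(p-1)$.

Fraser and de Orellana \cite{FdO26} recently studied \eqref{eq:extension} for a random fractal surface. Let $k\geq1$ and let $W^1,\dots,W^k$ be independent standard Brownian motions. The \emph{additive Brownian sheet} is
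\[
  W(t)=W^1(t_1)+\dots+W^k(t_k),\qquad t\in[0,1]^k.
\]
Its graph in $\R^{k+1}$ is the \emph{additive Brownian surface}, and the \emph{surface measure} $\mu$ is the image of Lebesgue measure on $[0,1]^k$ under $t\mapsto(t,W(t))$. The central result of \cite{FdO26} is an exact formula for the Fourier spectrum of $\mu$. The purpose of this paper is to prove it more simply.

\subsection{Fourier decay for Brownian graphs}

Kahane \cite{Kah85} obtained Fourier decay for Brownian images by expanding the even moments of the Fourier transform. For the graph of Brownian motion, the Fourier dimension is at most $1$ by Fraser, Orponen and Sahlsten \cite{FOS14}, and equality was proved by Fraser and Sahlsten \cite{FS18}. The latter proof has two parts. Nearly horizontal frequencies are handled by It\^o's formula, applied up to a suitable random time, and the Burkholder--Davis--Gundy inequality. The other frequencies are handled by Kahane's method. Graphs of continuous additive processes were later studied by Dysthe and Lai \cite{DL21}, and fractional Brownian graphs by Lai and Lee \cite{LL25} and Lee and Tindel \cite{LT25}.

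The idea of using It\^o calculus here belongs to \cite{FS18}, and our Lemma~\ref{lma:moment} is a variant of the horizontal estimate in that paper. We apply the formula on the whole of $[0,1]$ and keep the It\^o correction term in the resulting denominator. The bound then covers all frequencies, so neither the random time nor Kahane's expansion is required.

\subsection{The Fourier spectrum and the strategy of the proof}

The Fourier spectrum was introduced by Fraser \cite{Fra24}. For a finite Borel measure $\nu$ on $\R^d$, $s>0$ and $\theta\in(0,1]$, put
\[
  \J_{s,\theta}(\nu)=\bigg(\int_{\R^d}|\widehat\nu(z)|^{\frac2\theta}|z|^{\frac s\theta-d}\,dz\bigg)^\theta,
  \qquad
  \J_{s,0}(\nu)=\sup_{z\in\R^d}|\widehat\nu(z)|^2|z|^s,
\]
and for $\theta\in[0,1]$ let
\[
  \fs\nu=\sup\{s>0:\J_{s,\theta}(\nu)<\infty\}.
\]
The values at $\theta=0$ and $\theta=1$ are the Fourier and Sobolev dimensions of $\nu$. Since $\widehat\nu$ is bounded, a finite energy stays finite when $s>0$ is decreased.

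We use one general fact about the spectrum \cite[Theorems 1.1 and 1.3]{Fra24}:
\begin{equation}\label{eq:cty}
  \text{if $\nu$ has compact support, then $\theta\mapsto\fs\nu$ is continuous on $[0,1]$.}
\end{equation}
This is elementary. On $(0,1]$ it comes from H\"older's inequality. At $0$ it comes from the Lipschitz continuity of $\widehat\nu$, which keeps $|\widehat\nu|$ above $|\widehat\nu(z)|/2$ on a ball about $z$ of radius comparable to $|\widehat\nu(z)|$. The observation that the spectrum can be used to pass from moment bounds to Fourier dimension is also from \cite{Fra24}.

In \cite{FdO26}, the lower bound for $\fs\mu$ starts from almost sure pointwise estimates extracted from the proofs in \cite{FS18}. Frequency space is divided according to the relative sizes of the coordinates, a linearity argument reduces the regions to six, and these are integrated in turn. One upper bound uses results on projections \cite{FdO24} and on product measures \cite{Fra24b}. The other starts from the Hausdorff dimension of the surface, uses a second decomposition to locate the divergence of the $L^2$ energy, and transfers this divergence to other exponents by Jensen's inequality.

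We retain two ideas from \cite{FdO26}: the factorisation of $\widehat\mu$, and the transfer of a divergent $L^2$ integral to other exponents. However, we estimate energies in expectation, and one change of variables replaces the decompositions. Our divergent integral comes directly from Plancherel's theorem, and it is transferred by the estimate that has already given the lower bound.

\section{Main Results}

The following is \cite[Theorem 2.1]{FdO26}.

\begin{thm}[Fraser--de Orellana]\label{thm:main}
Let $k\geq1$ and let $\mu$ be the surface measure defined above. Almost surely, the identity
\[
  \fs\mu=\min\big\{k+\tfrac\theta2,\,2+k\theta\big\}
\]
holds for every $\theta\in[0,1]$.
\end{thm}

The proof is in Section~\ref{sec:proof}. Apart from \eqref{eq:cty} and basic Fourier analysis, it uses only It\^o's formula and the following case of the Burkholder--Davis--Gundy inequality \cite[Chapter 3, Theorems 3.3 and 3.28]{KS91}. If $B$ is a standard Brownian motion, $H$ is a continuous adapted process with $|H_t|\leq1$, and $0<p<\infty$, then
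\begin{equation}\label{eq:BDG}
  \E\bigg|\int_0^1H_t\,dB(t)\bigg|^p\leq C_p.
\end{equation}
For complex $H$ this follows by taking real and imaginary parts.

In \cite[Theorem 2.4]{FdO26}, Theorem~\ref{thm:main} is combined with the Frostman dimension of $\mu$ and the restriction theorem of \cite{CFdO24}. This gives \eqref{eq:extension} for $q>4$ when $k=1$, and for $q>(8k+2)/(3k)$ when $k\geq2$. Our moment bound leads to this application directly.

\begin{thm}\label{thm:restriction}
Almost surely, for every $q>2+2/k$, the surface measure $\mu$ satisfies \eqref{eq:extension} with $d=k+1$ for all $f\in L^2(\mu)$.
\end{thm}

The two ranges agree for $k=1,2$, and ours is larger for $k\geq3$. We do not claim that it is sharp; the necessary condition found in \cite{FdO26} is $q\geq2+1/k$. Theorem~\ref{thm:restriction} is proved in Section~\ref{sec:restriction} and plays no part in the proof of Theorem~\ref{thm:main}.

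\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It is enough to prove the formula almost surely for each fixed $\theta\in(0,1]$. It then holds almost surely for all rational $\theta\in(0,1]$ at once, and hence on $[0,1]$ by \eqref{eq:cty}, since $\mu$ has compact support.

\subsection{Factorisation of the Fourier transform and moment estimates}

Write frequencies as $z=(\xi,y)\in\R^k\times\R$, and throughout let
\[
  Y=1+|y|.
\]
For fixed $y$, the function $\widehat\mu(\cdot,y)$ is the Fourier transform on $\R^k$ of $1_{[0,1]^k}e^{-2\pi iyW}$. Therefore
\begin{equation}\label{eq:product}
  \widehat\mu(\xi,y)=\prod_{j=1}^k\widehat{\mu_j}(\xi_j,y),
  \qquad\text{where}\quad
  \widehat{\mu_j}(\xi_j,y)=\int_0^1e^{-2\pi i(\xi_jt+yW^j(t))}\,dt,
\end{equation}
and the factors are independent.

\begin{lma}\label{lma:moment}
Let $1<p<\infty$. For all $u\in\R^k$ and $y\in\R$,
\[
  \E\,|\widehat\mu(Y^2u,y)|^p\lesssim Y^{-kp}\prod_{j=1}^k(1+|u_j|)^{-p}.
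\]
\end{lma}

\begin{proof}
Fix $j$, $\xi_j$ and $y$, and let $Z_t=e^{-2\pi i(\xi_jt+yW^j(t))}$. It\^o's formula gives
\[
  (2\pi^2y^2+2\pi i\xi_j)\,\widehat{\mu_j}(\xi_j,y)=1-Z_1-2\pi iy\int_0^1Z_t\,dW^j(t).
\]
Add $\widehat{\mu_j}(\xi_j,y)$, which has modulus at most $1$, to both sides. The coefficient on the left then has modulus $\gtrsim Y^2+|\xi_j|$. Since $|Z_t|=1$, the $p$th absolute moment of the right side is $\lesssim Y^p$ by \eqref{eq:BDG}. Hence
\[
  \E\,|\widehat{\mu_j}(\xi_j,y)|^p\lesssim\bigg(\frac{Y}{Y^2+|\xi_j|}\bigg)^p.
\]
Now put $\xi_j=Y^2u_j$ and multiply over $j$, using independence.
\end{proof}

The next lemma serves for both the lower and the upper bound. For $1<p<\infty$ and $a,b\in\R$, let
\[
  I(p,a,b)=\int_{\R^{k+1}}|\widehat\mu(z)|^p\,|z|^a\,Y^b\,dz.
\]

\begin{lma}\label{lma:energy}
If $-1<a<p-1$ and $2a+b<k(p-2)-1$, then $I(p,a,b)<\infty$ almost surely.
\end{lma}

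\begin{proof}
Substitute $\xi=Y^2u$, so that $d\xi=Y^{2k}\,du$. We have
\[
  Y^2|u_1|\leq|z|\leq Y^2\Big(1+\sum_j|u_j|\Big),
\]
and so $|z|^a\lesssim Y^{2a}(1+\sum_j|u_j|^a)$ whatever the sign of $a$. By Tonelli's theorem and Lemma~\ref{lma:moment},
\[
  \E\,I(p,a,b)\lesssim\int_\R Y^{2a+b-k(p-2)}\,dy\ \cdot\int_{\R^k}\frac{1+\sum_j|u_j|^a}{\prod_j(1+|u_j|)^p}\,du.
\]
The first integral is finite because its exponent is less than $-1$. The second is finite because $p>1$ and $-1<a<p-1$.
\end{proof}

\subsection{Proof of the lower bound}

Fix $\theta\in(0,1]$. Given $s>0$, put $p=2/\theta$ and $a=s/\theta-k-1$. Then $\J_{s,\theta}(\mu)^{1/\theta}=I(p,a,0)$, and
\begin{equation}\label{eq:dictionary}
\begin{aligned}
  s>k\theta&\iff a>-1,\\
  s<2+k\theta&\iff a<p-1,\\
  s<k+\tfrac\theta2&\iff 2a<k(p-2)-1.
\end{aligned}
\end{equation}
Each equivalence also holds with both inequalities reversed. By Lemma~\ref{lma:energy}, $\J_{s,\theta}(\mu)$ is almost surely finite for each $s$ in the non-empty interval
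\[
  k\theta<s<\min\big\{k+\tfrac\theta2,\,2+k\theta\big\}.
\]
Letting $s$ tend to the right endpoint along a sequence proves the lower bound.

\subsection{Proof of the upper bound}

We keep the notation $p$ and $a$, and first show that $\fs\mu\leq2+k\theta$. Suppose that $I(p,a,0)<\infty$ for some $s>2+k\theta$, so that $a>p-1$. By continuity, the factors in \eqref{eq:product} with $j\geq2$ (if any) are non-zero for all $(\xi_2,\dots,\xi_k,y)$ near the origin. Since $|z|\geq|\xi_1|$, Fubini's theorem provides a $y$ with
\[
  \int_\R|\widehat{\mu_1}(\xi_1,y)|^p|\xi_1|^a\,d\xi_1<\infty.
\]
As $|\xi_1|^{-a/(p-1)}$ is integrable on $\{|\xi_1|>1\}$, H\"older's inequality shows that the bounded function $\widehat{\mu_1}(\cdot,y)$ is in $L^1(\R)$. By Fourier inversion, $1_{[0,1]}e^{-2\pi iyW^1}$ agrees almost everywhere with a continuous function on $\R$. Then so does its modulus $1_{[0,1]}$, a contradiction.

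It remains to show that $\fs\mu\leq k+\theta/2$ when this is the smaller of the two terms. Fix $s$ with $k+\theta/2<s<2+k\theta$. By \eqref{eq:dictionary},
\begin{equation}\label{eq:range}
  -1<a<p-1\qquad\text{and}\qquad 2a>k(p-2)-1.
\end{equation}
Plancherel's theorem gives $\int_{\R^k}|\widehat\mu(\xi,y)|^2\,d\xi=1$ for every $y$. Thus, with $a^*=-a/(p-1)$, H\"older's inequality gives
\begin{equation}\label{eq:duality}
  \infty=\int_\R\frac{dy}{Y}=\int_{\R^{k+1}}\frac{|\widehat\mu(z)|^2}{Y}\,dz\leq I(p,a,0)^{1/p}\,I(p',a^*,-p')^{1/p'}.
\end{equation}
By Lemma~\ref{lma:energy}, the last factor is almost surely finite provided that
\[
  -1<a^*<p'-1\qquad\text{and}\qquad 2a^*-p'<k(p'-2)-1.
\]
After multiplication by $p-1$ these conditions read
\[
  1-p<-a<1\qquad\text{and}\qquad -2a-p<k(2-p)-p+1,
\]
which is exactly \eqref{eq:range}. So \eqref{eq:duality} forces $I(p,a,0)=\infty$, and hence $\fs\mu\leq s$, almost surely. Letting $s$ decrease to $k+\theta/2$ along a sequence completes the proof of Theorem~\ref{thm:main}.\qed

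\section{A restriction estimate}\label{sec:restriction}

If $y$ is regarded as time, Lemma~\ref{lma:moment} supplies a dispersive estimate. We insert this into the standard $TT^*$ proof of the Strichartz inequalities; see \cite{GV92,KT98}.

\subsection{Proof of Theorem~\ref{thm:restriction}}

Let $M(y)=\sup_\xi|\widehat\mu(\xi,y)|\leq1$. We claim that, almost surely,
\begin{equation}\label{eq:dispersive}
  \int_\R M(y)^r\,dy<\infty\qquad\text{for all }r>1/k.
\end{equation}
Since $M\leq1$, it suffices to prove this for each rational $r>1/k$. Choose $p>\max\{r,2\}$ so large that $kr(1-2/p)>1$, and fix a Schwartz function $\varphi$ on $\R^k$ equal to $1$ on $[0,1]^k$. Then $\widehat\mu(\cdot,y)=\widehat\mu(\cdot,y)*\widehat\varphi$, so H\"older's inequality and Lemma~\ref{lma:moment} give
\[
  \E\big[M(y)^p\big]\lesssim\E\int_{\R^k}|\widehat\mu(\xi,y)|^p\,d\xi\lesssim Y^{2k-kp}.
\]
By Jensen's inequality, $\E[M(y)^r]\lesssim Y^{-kr(1-2/p)}$. This is integrable in $y$, which proves \eqref{eq:dispersive}.

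Now fix a realisation satisfying \eqref{eq:dispersive}. The case $q=\infty$ is trivial, so let $2+2/k<q<\infty$. Convolution with $\widehat\mu(\cdot,y)$ on $\R^k$ has norm at most $M(y)$ from $L^1$ to $L^\infty$. It has norm at most $1$ on $L^2$, because its Fourier multiplier has modulus at most $1$. By the Riesz--Thorin theorem, its norm from $L^{q'}$ to $L^q$ is at most $M(y)^{1-2/q}$. For Schwartz functions $g$ on $\R^{k+1}$, Minkowski's inequality followed by Young's inequality in the last variable gives
\[
  \|g*\widehat\mu\|_{L^q}\leq K\|g\|_{L^{q'}},
  \qquad\text{where}\quad
  K=\big\|M^{1-2/q}\big\|_{L^{q/2}(\R)}.
\]
Here $K$ is finite by \eqref{eq:dispersive} with $r=q/2-1>1/k$. Writing $\check g$ for the inverse Fourier transform, we obtain
\[
  \int|\check g|^2\,d\mu=\int_{\R^{k+1}}(g*\widehat\mu)\,\overline g\,dz\leq K\|g\|_{L^{q'}}^2.
\]
Since $g\mapsto\check g$ is the adjoint of $f\mapsto\widehat{f\mu}$, this proves \eqref{eq:extension} with constant $K^{1/2}$.\qed

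\begin{thebibliography}{CFdO24}

\bibitem[CFdO24]{CFdO24}
M. Carnovale, J. M. Fraser and A. E. de Orellana.
$L^2$ restriction estimates from the Fourier spectrum, arXiv:2412.14896.

\bibitem[DL21]{DL21}
D. Dysthe and C.-K. Lai.
Hausdorff and Fourier dimension of graph of continuous additive processes, arXiv:2107.10321.

\bibitem[Fra24]{Fra24}
J. M. Fraser.
The Fourier spectrum and sumset type problems, \emph{Math. Ann.} \textbf{390} (2024), 3891--3930; arXiv:2210.07019.

\bibitem[Fra24b]{Fra24b}
J. M. Fraser.
Fourier decay of product measures, arXiv:2405.05878.

\bibitem[FdO24]{FdO24}
J. M. Fraser and A. E. de Orellana.
A Fourier analytic approach to exceptional set estimates for orthogonal projections, preprint (2024).

\bibitem[FdO26]{FdO26}
J. M. Fraser and A. E. de Orellana.
Fourier restriction for the additive Brownian sheet, arXiv:2601.05802.

\bibitem[FOS14]{FOS14}
J. M. Fraser, T. Orponen and T. Sahlsten.
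On Fourier analytic properties of graphs, \emph{Int. Math. Res. Not.} (2014), 2730--2745.

\bibitem[FS18]{FS18}
J. M. Fraser and T. Sahlsten.
On the Fourier analytic structure of the Brownian graph, \emph{Anal. PDE} \textbf{11} (2018), 115--132.

\bibitem[GV92]{GV92}
J. Ginibre and G. Velo.
Smoothing properties and retarded estimates for some dispersive evolution equations, \emph{Comm. Math. Phys.} \textbf{144} (1992), 163--188.

\bibitem[Kah85]{Kah85}
J.-P. Kahane.
\emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem[KS91]{KS91}
I. Karatzas and S. E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem[KT98]{KT98}
M. Keel and T. Tao.
Endpoint Strichartz estimates, \emph{Amer. J. Math.} \textbf{120} (1998), 955--980.

\bibitem[LL25]{LL25}
C.-K. Lai and C. Y. Lee.
Fourier dimension of the graph of fractional Brownian motion with $H\geq1/2$, arXiv:2502.09032.

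\bibitem[LT25]{LT25}
C. Y. Lee and S. Tindel.
On the Fourier dimension of fractional Brownian graphs, arXiv:2510.09818.

\bibitem[Moc00]{Moc00}
G. Mockenhaupt.
Salem sets and restriction properties of Fourier transforms, \emph{Geom. Funct. Anal.} \textbf{10} (2000), 1579--1587.

\bibitem[Tom75]{Tom75}
P. A. Tomas.
A restriction theorem for the Fourier transform, \emph{Bull. Amer. Math. Soc.} \textbf{81} (1975), 477--478.

\end{thebibliography}

\end{document}
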